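\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}

\newcommand{\CM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\tra}{\mathbin{\tilde{\triangleleft}}}
\newcommand{\bicross}{{\blacktriangleright\kern-1pt\triangleleft}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mdeg}[1]{\langle #1\rangle}

\begin{document}

\title[Cartan calculus without the quantum double]{Cartan calculus on
bicrossproducts without the quantum double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ngakeu--Majid--Ezin formulae for
bicovariant differential calculi on the bicrossproduct
$k(M)\bicross kG$ of a finite group factorization $X=GM$. A single
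evaluation of the adjoint coaction shows that the $\Ad$-stable right
ideals are the graded submodules of a permutation representation of
$X$. The classification of calculi, the Cartan relations, the inner
form $\theta$ and the braiding all follow from this. No quantum double
is used, and the formulae hold for reducible calculi as well.
\end{abstract}

\maketitle

\section{Introduction}

A finite group gives rise to two Hopf algebras, and on both the
bicovariant differential calculi of Woronowicz \cite{W} are easy to
write down. On the function algebra $k(M)$, a nontrivial conjugacy class
$C$ labels invariant 1-forms $e_a$ with
\begin{equation}\label{functions}
e_a\delta_s=\delta_{sa^{-1}}e_a,\qquad
d\delta_s=\sum_{a\in C}(\delta_{sa^{-1}}-\delta_s)e_a,\qquad s\in M.
\end{equation}
On the group algebra $kG$, the invariant 1-forms carry a right action
$*$ of $G$ and contain a vector $\theta$ such that \cite{MajCla}
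\begin{equation}\label{groupalg}
e_au=u(e_a*u),\qquad du=u(\theta*u-\theta),\qquad u\in G.
\end{equation}

The bicrossproduct $A=k(M)\bicross kG$ of a factorization $X=GM$
\cite{Kac,Tak,MajPhy} has these two as its extreme cases. Beggs and
Majid \cite{BM} classified its irreducible calculi by subspaces
$\CM\subset kX$ that are graded and stable for a certain grading and
action of $X$. The main theorem of Ngakeu, Majid and Ezin
\cite[Theorem~3.2]{NME} then gives the calculus itself. Let $\{f_a\}$ be
a homogeneous basis of $\CM$, with degrees factorized as
$\mdeg{f_a}^{-1}|f_a|\in MG$, and let $\{e_a\}$ be the dual basis. The
theorem states that
\[
e_a\delta_s=\delta_{s\mdeg{f_a}^{-1}}e_a,\qquad
e_au=(\mdeg{f_a}\la u)\,e_a*u,
\]
\[
d\delta_s=\sum_ac_a(\delta_{s\mdeg{f_a}^{-1}}-\delta_s)e_a,\qquad
du=\sum_ac_a\big((\mdeg{f_a}\la u)\,e_a*u-ue_a\big),
\]
where $c_a$ is the coefficient of the group element $\mdeg{f_a}$ in
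$f_a$.

The proof in \cite{NME}, which is the only one we know of, passes
through the quantum double of $H=A^*$. It takes from \cite{BGM} a
description of the $D(H)$-modules and an algebra isomorphism
$\Theta:D(H)\to D(X)$, and from \cite{BM} the canonical representation
as a $D(X)$-module. It then carries the actions back through $\Theta$,
with changes of basis, and evaluates $d\delta_s$ and $du$ separately.
Later work explains the relation between the two doubles categorically
\cite{Nat}, or builds particular calculi from calculi on the two factors
\cite{AM}.

In this paper we work in $A$ throughout. We label its standard basis by
pairs consisting of an element of $X$ and a coset in $M\backslash X$
fixed by it. This gives $A$ an $X$-grading and a compatible action $*$
of $X$, with no identities to verify. For homogeneous $\alpha\in A$ we
find (Proposition~\ref{key})
\[
\alpha\delta_s=\delta_{s,\mdeg\alpha}\,\alpha,\qquad \alpha u=\alpha*u,
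\qquad \Ad\alpha=\sum_{s\in M}\alpha*s^{-1}\tens|\alpha|\delta_s .
\]
Thus right multiplication records the $M$-degree and the $G$-action,
while the adjoint coaction records the $G$-degree and the $M$-action.
This takes a few lines to check, and it replaces all the input from
\cite{BGM,BM}. The classification follows in Section~2. In Section~3 we
restrict the same three formulae to $\CM$ and obtain the Cartan relations
and the braiding. The differential needs no separate evaluation, since it
is the commutator with the restriction $\theta$ of $1\in A$. Section~4
gives examples. The only results we assume are Woronowicz's general
constructions, which are also the starting point of \cite{NME}.

The statements reproved here are due to \cite{BM,NME}, and several of the
ingredients are known. The $X$-crossed module is the one found in
\cite{BM}. Our description of it amounts to inducing the adjoint crossed
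module $kM$ from $M$ to $X$, a construction familiar from Davydov's
commutative algebras in group-theoretical categories \cite{Dav}; compare
also the adjoint algebras computed in \cite{BoMo}. The link between
innerness and splitting off a trivial summand is general \cite{TdC} and
goes back to the extended bimodule of \cite{W}. An $\Ad$-invariant
representative of $\theta$ already appears in the proof of
\cite[Corollary~3.5]{NME}. What we add is the direct route through
Proposition~\ref{key}.

\subsection*{Preliminaries}

Let $X$ be a finite group with subgroups $G,M$ such that $X=GM$ and
$G\cap M=\{e\}$. We write $u,v,w$ for elements of $G$, and $p,q,r,s,t$
for elements of $M$, and $x,y,z$ for elements of $X$. The equation
$su=(s\la u)(s\ra u)$, with factors in $G$ and $M$, defines a left
action $\la$ of $M$ and a right action $\ra$ of $G$. We require only
that the order $\#G$ be nonzero in the field $k$, which includes the
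characteristic zero setting of \cite{NME}.

The Hopf algebra $A=k(M)\bicross kG$ contains $k(M)$ and $kG$ as
subalgebras. It has basis $\{\delta_su\}$, or equally $\{u\delta_s\}$,
and its structure is
\begin{equation}\label{alg}
\delta_su=u\delta_{s\ra u},\qquad
\Delta(\delta_su)=\sum_{pq=s}\delta_p(q\la u)\tens\delta_qu,
\end{equation}
\begin{equation}\label{antipode}
\eps(\delta_su)=\delta_{s,e},\qquad
S(\delta_su)=\delta_{(s\ra u)^{-1}}(s\la u)^{-1}
=(s\la u)^{-1}\delta_{s^{-1}}.
\end{equation}
The two forms of $S$ agree because
$(s\ra u)^{-1}(s\la u)^{-1}=u^{-1}s^{-1}$. We put $H=A^*$, denote
pairings by $(\ ,\ )$ and annihilators by $\perp$, and write $A^+,H^+$
for the kernels of the counits. In Sweedler notation, the adjoint
coaction is $\Ad\alpha=\alpha_{(2)}\tens(S\alpha_{(1)})\alpha_{(3)}$.

A bicovariant calculus on $A$ is a Hopf bimodule $\Omega^1$ with a
derivation $d:A\to\Omega^1$ which respects both coactions and satisfies
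$\Omega^1=A\,dA$. We use the following from \cite{W}; see
\cite[Chapter~2]{QRG} for general fields. Up to isomorphism, these
calculi are in bijection with the right ideals $I\subset A^+$ such that
$\Ad I\subset I\tens A$, and quotient calculi correspond to larger
ideals. The calculus of $I$ is the free left module
$\Omega^1=A\tens\Lambda^1$ on the space $\Lambda^1=A^+/I$ of
left-invariant forms, with
\begin{equation}\label{wor}
\omega\alpha=\alpha_{(1)}\tens\omega\cdot\alpha_{(2)},\qquad
d\alpha=\alpha_{(1)}\tens[\alpha_{(2)}-\eps(\alpha_{(2)})1]
\end{equation}
for $\omega\in\Lambda^1$ and $\alpha\in A$. Here $[\ ]$ is the class
modulo $I$ and the action $\cdot$ is induced by right multiplication.
The right coaction $\Delta_R\omega=\omega_{(0)}\tens\omega_{(1)}$ is
induced by $\Ad$. The quantum tangent space is
$L=I^\perp\cap H^+\cong(\Lambda^1)^*$. A nonzero calculus is irreducible
if it has no bicovariant quotients other than itself and zero.

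For higher forms one uses the braiding
\begin{equation}\label{psi}
\Psi(\omega\tens\eta)=\eta_{(0)}\tens\omega\cdot\eta_{(1)},\qquad
\omega,\eta\in\Lambda^1.
\end{equation}
The exterior algebra $\Omega$ is the tensor algebra of $\Omega^1$ over
$A$ modulo the kernels of the antisymmetrizers built from $\Psi$, the
one in degree two being $\id-\Psi$. The map $d$ extends uniquely to a
graded derivation of $\Omega$ with $d^2=0$ \cite{W}.

Finally, an $X$-crossed module is an $X$-graded right $X$-module in
which $x$ sends degree $z$ to degree $x^{-1}zx$. A crossed submodule is
a graded $X$-stable subspace. The degree of a homogeneous element
factorizes uniquely as
\[
\|f\|=\mdeg f^{-1}|f|,\qquad \mdeg f\in M,\quad |f|\in G,
\]
and we call $\mdeg f$ and $|f|$ its $M$-degree and $G$-degree.

\section{Classification of differentials by fixed cosets}

We first make $A$ into an $X$-crossed module whose crossed submodules
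are the $\Ad$-stable right ideals. We then pass to annihilators.

\subsection{The bicrossproduct as an $X$-crossed module}

The group $X$ acts from the right on the set
\[
Y=\{(c,z)\in(M\backslash X)\times X:\ cz=c\},\qquad
(c,z)x=(cx,x^{-1}zx).
\]
Give $(c,z)$ the degree $z$. Every coset is $Mv$ for a unique $v\in G$,
and its stabilizer is $v^{-1}Mv$. Hence
$vt\mapsto(Mv,v^{-1}t^{-1}v)$ is a bijection $X\to Y$. We use it to
transport the action and the degree to the set $X$, where we denote them
by $\tra$ and $\|\ \|$. This makes $kX$ an $X$-crossed module.

\begin{lemma}\label{action}
For $u,v\in G$ and $r,t\in M$ we have
\[
\mdeg{vt}=t\ra v,\qquad |vt|=(t\la v)^{-1}v,
\]
\[
vt\tra u=(vu)t,\qquad vt\tra(r\ra v)^{-1}=(r\la v)(rtr^{-1}).
\]
\end{lemma}

\begin{proof}
The first line holds because
$\|vt\|=(tv)^{-1}v=(t\ra v)^{-1}(t\la v)^{-1}v$. If $vx=r^{-1}w$, then
$x$ sends $(Mv,v^{-1}t^{-1}v)$ to $(Mw,w^{-1}(rtr^{-1})^{-1}w)$, so that
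$vt\tra x=w(rtr^{-1})$. Apply this to $vu=e^{-1}(vu)$ and to
$v(r\ra v)^{-1}=r^{-1}(r\la v)$.
\end{proof}

Composing the last two formulae gives $vt\tra us=(r\la vu)(rtr^{-1})$
with $r=s^{-1}\ra(vu)^{-1}$. So $\tra$ and $\|\ \|$ are exactly the
action and grading used in \cite{NME}.

Put $E_{vt}=\delta_tv$ and, as in \cite{NME}, identify $H$ with the
vector space $kX$ by $(E_x,y)=\delta_{x,y}$. We make $A$ an $X$-crossed
module by
\[
\|E_y\|=\|y\|,\qquad E_y*x=E_{y\tra x}.
\]
Then $(\alpha*x,f)=(\alpha,f\tra x^{-1})$, and different degrees pair to
zero. Consequently $\perp$ exchanges the crossed submodules of $A$ and
of $kX$.

\begin{prop}\label{key}
For homogeneous $\alpha\in A$,
\begin{equation}\label{three}
\alpha\delta_s=\delta_{s,\mdeg\alpha}\,\alpha,\qquad \alpha u=\alpha*u,
\qquad \Ad\alpha=\sum_{s\in M}\alpha*s^{-1}\tens|\alpha|\delta_s .
\end{equation}
A subspace of $A$ is an $\Ad$-stable right ideal if and only if it is a
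crossed submodule.
\end{prop}

\begin{proof}
We may take $\alpha=E_{vt}=\delta_tv=v\delta_{t\ra v}$. The first two
formulae are then immediate from Lemma~\ref{action}. Next,
\[
\alpha_{(1)}\tens\alpha_{(2)}\tens\alpha_{(3)}
=\sum_{pqr=t}\delta_p(qr\la v)\tens\delta_q(r\la v)\tens\delta_rv .
\]
By (\ref{antipode}), the antipode of the first factor is
$(t\la v)^{-1}\delta_{p^{-1}}$. Its product with $\delta_rv$ vanishes
unless $p=r^{-1}$, in which case $q=rtr^{-1}$. Hence
\[
\Ad\alpha=\sum_{r\in M}\delta_{rtr^{-1}}(r\la v)\tens
(t\la v)^{-1}v\,\delta_{r\ra v}.
\]
By Lemma~\ref{action} this is the third formula, with $s=r\ra v$.

It follows from (\ref{three}) that a crossed submodule is an
$\Ad$-stable right ideal. Conversely, let $I$ be such an ideal. By the
first two formulae, $I$ is graded by $M$-degree and stable under $G$.
Let $P_u$ be the projection of $A$ onto $G$-degree $u$. For any
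$\alpha\in I$, the coefficient of the basis element $u\delta_s$ in
$\Ad\alpha$ is $(P_u\alpha)*s^{-1}$, which therefore lies in $I$. Taking
$s=e$ shows that $I$ is graded by $G$-degree, and summing over $u$ shows
that it is stable under $M$. Thus $I$ is $X$-graded and $X$-stable.
\end{proof}

\subsection{Quantum tangent spaces}

Let $J_z\subset kX$ be the component of degree $z$. By construction it
is the permutation representation of the centralizer $X_z$ on the cosets
fixed by $z$. It is nonzero just when $z$ lies in the union $Z$ of the
conjugates of $M$. In particular $J_e=kG$, and the counit of $A$ is the
$X$-invariant vector $\bar1=\sum_{v\in G}v$.

For $f\in kX$, let $\sigma(f)$ be the sum of the coefficients of the
elements of $G$. This functional is $X$-invariant and supported in
degree $e$, and $\sigma(\bar1)=\#G\ne0$. So we have a direct sum of
crossed submodules
\begin{equation}\label{split}
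kX=k\bar1\oplus K,\qquad K=\ker\sigma .
\end{equation}
Let $\Pi f=f-(1,f)\bar1$ be the projection of $H$ onto $H^+$ along
$k\bar1$. Part (ii) of the next theorem is the classification of
\cite{BM}, in the form of \cite[Theorem~2.6]{NME}.

\begin{theo}\label{class}
{\rm(i)} Bicovariant calculi on $A$ are in bijection with crossed
submodules $\CM\subset K$, by $I=A^+\cap\CM^\perp$. The quantum tangent
space is $L=\Pi(\CM)\cong\CM$.

{\rm(ii)} The irreducible calculi are precisely those given by
\[
\CM=\bigoplus_{z\in C}\CM_0\tra\bar z .
\]
Here $C$ is the conjugacy class of some $z_0\in Z$, the $\bar z\in X$
are chosen with $z=\bar z^{-1}z_0\bar z$, and $\CM_0\subset J_{z_0}$ is
an irreducible subrepresentation of $X_{z_0}$, nontrivial if $z_0=e$.
\end{theo}

\begin{proof}
(i) By Proposition~\ref{key}, the map $I\mapsto I^\perp$ matches the
$\Ad$-stable right ideals in $A^+$ with the crossed submodules of $kX$
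containing $\bar1$. By (\ref{split}), each of these is
$k\bar1\oplus\CM$ for a unique crossed submodule $\CM\subset K$. Then
$I=A^+\cap\CM^\perp$ and $L=(k\bar1\oplus\CM)\cap H^+=\Pi(\CM)$.

(ii) We need the minimal nonzero crossed submodules of $K$, and we find
them by the standard orbit argument. The $\bar z$ represent the cosets
$X_{z_0}\backslash X$. So an $X_{z_0}$-stable subspace
$\CM_0\subset J_{z_0}$ generates the displayed crossed submodule $\CM$,
whose component of degree $z_0$ is $\CM_0$. A minimal crossed submodule
is generated by any nonzero component, and so has this form. Since $X$
is transitive on $C$, every crossed submodule of $\CM$ is generated by
its component of degree $z_0$. Hence $\CM$ is minimal if and only if
$\CM_0$ is irreducible.

The condition $\CM\subset K$ is automatic when $z_0\ne e$. When $z_0=e$,
the invariant functional $\sigma$ kills every nontrivial irreducible
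$\CM_0\subset kG$, while the only trivial one is $k\bar1\not\subset K$.
\end{proof}

\section{Cartan relations on $k(M)\bicross kG$}

Fix any crossed submodule $\CM\subset K$ and any homogeneous basis
$\{f_a\}$ of it. For an irreducible calculus one may take, as in
\cite{NME}, the translates $f_i\tra\bar z$ of a basis of $\CM_0$. Let
$\{e_a\}$ be the dual basis of $\CM^*$, on which $X$ acts by
\[
e_a*x=\sum_b(e_a,f_b\tra x^{-1})\,e_b .
\]
Let $\pi:A\to\CM^*$ be restriction of functionals, so that
$\pi(\alpha)=\sum_a(\alpha,f_a)e_a$.

\begin{lemma}\label{restrict}
The map $\pi$ identifies $\Lambda^1=A^+/I$ with $\CM^*$. It intertwines
right multiplication with $\cdot$, and $\Ad$ with $\Delta_R$, on the
whole of $A$. Moreover,
\begin{equation}\label{onforms}
e_a\cdot\delta_s=\delta_{s,\mdeg{f_a}}e_a,\qquad e_a\cdot u=e_a*u,\qquad
\Delta_Re_a=\sum_{s\in M}e_a*s^{-1}\tens|f_a|\delta_s .
\end{equation}
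\end{lemma}

\begin{proof}
By Proposition~\ref{key}, $\ker\pi=\CM^\perp$ is an $\Ad$-stable right
ideal. So right multiplication and $\Ad$ descend to $A/\CM^\perp=\CM^*$,
and the natural injection $A^+/I\to A/\CM^\perp$ respects them. It is
onto because $\bar1\notin\CM$, so that every functional on $\CM$ extends
to one that kills $\bar1$. Finally, $\pi$ commutes with $*$, and $e_a$
is the restriction of a homogeneous element of degree $\|f_a\|$. Thus
(\ref{onforms}) is the image of (\ref{three}) under $\pi$.
\end{proof}

Since $(\alpha,\Pi f)=(\alpha,f)$ for $\alpha\in A^+$, the $e_a$ are
dual to the basis $\{\Pi f_a\}$ of $L$. They are therefore the same
1-forms as in \cite{NME}, and we can now prove the main theorem.

\begin{theo}[cf.\ {\cite[Theorem~3.2]{NME}}]\label{cartan}
The calculus associated to $\CM$ has the following form.

{\rm(i)} As a left $A$-module, $\Omega^1=A\tens\Lambda^1$ is free on the
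$e_a$.

{\rm(ii)} The right module structure is given by
\[
e_a\delta_s=\delta_{s\mdeg{f_a}^{-1}}e_a,\qquad
e_au=(\mdeg{f_a}\la u)\,e_a*u .
\]

{\rm(iii)} With $c_a=(\delta_{\mdeg{f_a}},f_a)$, the differential is
given by
\[
d\delta_s=\sum_ac_a(\delta_{s\mdeg{f_a}^{-1}}-\delta_s)e_a,\qquad
du=\sum_ac_a\big((\mdeg{f_a}\la u)\,e_a*u-ue_a\big).
\]
\end{theo}

\begin{proof}
Part (i) holds by Lemma~\ref{restrict}. By (\ref{wor}) and (\ref{alg}),
\[
e_a(\delta_su)=\sum_{pq=s}\delta_p(q\la u)\tens e_a\cdot(\delta_qu)
=\delta_{s\mdeg{f_a}^{-1}}(\mdeg{f_a}\la u)\tens e_a*u,
\]
since by (\ref{onforms}) only $q=\mdeg{f_a}$ contributes. Setting $u=e$,
or summing over $s$, gives (ii).

Now put $\theta=\pi(1)$. We have $1=\sum_t\delta_t$, and $\delta_t=E_t$
has $M$-degree $t$. Hence $(1,f_a)=c_a$ and $\theta=\sum_ac_ae_a$.
Lemma~\ref{restrict} gives $\pi(\alpha)=\theta\cdot\alpha$ for all
$\alpha\in A$, so (\ref{wor}) becomes
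\begin{equation}\label{inner}
d\alpha=\alpha_{(1)}\tens\theta\cdot\alpha_{(2)}-\alpha\tens\theta
=\theta\alpha-\alpha\theta .
\end{equation}
Substituting (ii) gives (iii).
\end{proof}

The accompanying results \cite[3.3--3.5]{NME} come from the same
formulae.

\begin{corol}\label{theta}
Every bicovariant calculus on $A$ is inner by the bi-invariant form
$\theta=\sum_ac_ae_a$.
\end{corol}

\begin{proof}
Innerness is (\ref{inner}). The form $\theta\in\Lambda^1$ is
left-invariant, and $\Delta_R\theta=\theta\tens1$ because
$\Ad1=1\tens1$.
\end{proof}

\begin{prop}
The braiding which defines the exterior algebra is
\[
\Psi(e_a\tens e_b)=e_b*(\mdeg{f_a}\ra|f_b|)^{-1}\tens e_a*|f_b| .
\]
\end{prop}

\begin{proof}
Put $u=|f_b|$. By (\ref{psi}) and (\ref{onforms}),
$\Psi(e_a\tens e_b)=\sum_se_b*s^{-1}\tens e_a\cdot(u\delta_s)$. Since
$u\delta_s=\delta_{s\ra u^{-1}}u$, the last factor is $e_a*u$ when
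$s=\mdeg{f_a}\ra u$ and is zero otherwise.
\end{proof}

\begin{corol}
We have $\theta\wedge\theta=0$, and $d$ is the graded commutator with
$\theta$ on all of $\Omega$. In particular $de_a=\{\theta,e_a\}$ and
$d\theta=0$. If $\CM\ne0$ and $\#M\ne0$ in $k$, then $\theta$ has
nonzero class in the de Rham cohomology $H^1$.
\end{corol}

\begin{proof}
We follow the argument of \cite{NME}. Corollary~\ref{theta} and
(\ref{psi}) show that $\Psi$ fixes $\theta\tens\theta$, so
$\theta\wedge\theta=0$. The graded commutator with $\theta$ is thus a
graded derivation of square zero. It agrees with $d$ on $A$, and hence
everywhere.

Define $\phi:A\to k$ by $\phi(\delta_su)=\delta_{u,e}$. Since
$q\la u=e$ exactly when $u=e$, (\ref{alg}) gives
$\phi(\alpha_{(1)})\alpha_{(2)}=\phi(\alpha)1$. By (\ref{inner}), the
map $\phi\tens\id:\Omega^1\to\Lambda^1$ therefore kills every $d\alpha$.
It sends $1\tens\theta$ to $(\#M)\theta$, which is nonzero because
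$\theta\cdot A=\pi(A)=\Lambda^1\ne0$.
\end{proof}

\section{Canonical calculi and examples}

A permutation representation contains the invariant sum of its basis
vectors. Applied to $J_z$, this gives the canonical calculi constructed
in \cite[Sections~4.1 and~5]{NME} for $G$ or $M$ normal, now for every
factorization.

\begin{prop}
Let $C\ne\{e\}$ be a conjugacy class of $X$ which meets $M$. The vectors
$f_z=\sum_{\|y\|=z}y$, for $z\in C$, define an irreducible calculus of
dimension $\#C$, with
\[
e_z\delta_s=\delta_{s\mdeg{f_z}^{-1}}e_z,\qquad
e_zu=(\mdeg{f_z}\la u)\,e_{u^{-1}zu},\qquad
\theta=\sum_{z\in C\cap M}e_z .
\]
\end{prop}

\begin{proof}
Each $f_z$ is nonzero and $f_z\tra x=f_{x^{-1}zx}$. So
Theorem~\ref{class} applies with $\CM_0=kf_{z_0}$, and
$e_z*x=e_{x^{-1}zx}$. The coefficient $(1,f_z)$ counts the $t\in M$ with
$t^{-1}=z$. Now apply Theorem~\ref{cartan}.
\end{proof}

If $G=\{e\}$, every $J_z$ is a line. All irreducible calculi are then
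canonical, and we recover (\ref{functions}) with $a=z^{-1}$. If
$M=\{e\}$, all degrees are trivial and $\tra$ is right multiplication,
so Theorem~\ref{cartan} becomes (\ref{groupalg}).

As a last check, let $k$ have characteristic zero and take
$X=S_3\times S_3$, with $G$ the diagonal and $M=\{e\}\times S_3$, so
that $A=D(S_3)$. Here $Z=M$. Each $z\in M$ fixes every coset and its
centralizer maps onto $X/M$, so $J_z$ is the regular representation of
$S_3$. The three classes in $Z$ therefore give irreducible calculi of
dimensions $1,2$, then $2,2,4$, then $3,3,6$. These are the dimensions
listed in \cite[Section~6.3]{NME}. The last entry for each class stands
for a projective line of choices of $\CM_0$, since the two-dimensional
representation occurs twice in $J_z$.

\begin{thebibliography}{99}

\bibitem{AM} R. Aziz and S. Majid, Quantum differentials on cross
product Hopf algebras, J. Algebra 563 (2020), 303--351.

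\bibitem{BGM} E. Beggs, J. Gould and S. Majid, Finite group
factorizations and braiding, J. Algebra 181 (1996), 112--151.

\bibitem{BM} E. Beggs and S. Majid, Quasitriangular and differential
structures on bicrossproduct Hopf algebras, J. Algebra 219 (1999),
682--727.

\bibitem{QRG} E. Beggs and S. Majid, \emph{Quantum Riemannian Geometry},
Grundlehren Math. Wiss. 355, Springer, 2020.

\bibitem{BoMo} N. Bortolussi and M. Mombelli, The character algebra for
module categories over Hopf algebras, arXiv:1808.04810.

\bibitem{Dav} A. Davydov, Modular invariants for group-theoretical
modular data.~I, J. Algebra 323 (2010), 1321--1348.

\bibitem{Kac} G. I. Kac, Extensions of groups to ring groups, Math. USSR
Sbornik 5 (1968), 451--474.

\bibitem{MajPhy} S. Majid, Physics for algebraists: non-commutative and
non-cocommutative Hopf algebras by a bicrossproduct construction,
J. Algebra 130 (1990), 17--64.

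\bibitem{MajCla} S. Majid, Classification of bicovariant differential
calculi, J. Geom. Phys. 25 (1998), 119--140.

\bibitem{Nat} S. Natale, On group theoretical Hopf algebras and exact
factorizations of finite groups, J. Algebra 270 (2003), 199--211.

\bibitem{NME} F. Ngakeu, S. Majid and J.-P. Ezin, Cartan calculus for
quantum differentials on bicrossproducts, arXiv:math/0205194 (2002,
revised 2003).

\bibitem{Tak} M. Takeuchi, Matched pairs of groups and bismash products
of Hopf algebras, Comm. Algebra 9 (1981), 841--882.

\bibitem{TdC} M. Thibault de Chanvalon, Classification of bicovariant
differential calculi over free orthogonal Hopf algebras,
arXiv:1408.6215.

\bibitem{W} S. L. Woronowicz, Differential calculus on compact matrix
pseudogroups (quantum groups), Comm. Math. Phys. 122 (1989), 125--170.

\end{thebibliography}

\end{document}
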